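\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}

\title{A short proof of Bukh's theorem on sums of dilates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand*{\Z}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\blambda}{\bar{\lambda}}

\begin{document}
\maketitle
\begin{abstract}
A sum of dilates of a finite set $A\subset\Z$ is a set of the form
$\{\lambda_1a_1+\dotsb+\lambda_ka_k : a_i\in A\}$. Bukh proved that it has at least
$(\abs{\lambda_1}+\dotsb+\abs{\lambda_k})\abs{A}-o(\abs{A})$ elements when the
integers $\lambda_1,\dotsc,\lambda_k$ are coprime. We give a short, self-contained
proof, which counts the sums in the residue classes of a single modulus chosen
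by the pigeonhole principle.
\end{abstract}

\section*{Introduction}
Given subsets $A$ and $B$ of an abelian group and an integer $\lambda$, write
$A+B=\{a+b : a\in A,\ b\in B\}$ and $\lambda\cdot A=\{\lambda a : a\in A\}$.
If $A$ is an interval of integers, then the sum of dilates
$\lambda_1\cdot A+\dotsb+\lambda_k\cdot A$ has at most
$(\abs{\lambda_1}+\dotsb+\abs{\lambda_k})(\abs{A}-1)+1$ elements. Bukh showed that, for
coprime coefficients, no set does asymptotically better.
\begin{theorem}[\cite{bukh}, Theorem~2]\label{mainthm}
Let $\lambda_1,\dotsc,\lambda_k$ be integers with $\gcd(\lambda_1,\dotsc,\lambda_k)=1$.
Then every finite set $A\subset\Z$ satisfies
\begin{equation*}
\abs{\lambda_1\cdot A+\dotsb+\lambda_k\cdot A}\geq
(\abs{\lambda_1}+\dotsb+\abs{\lambda_k})\abs{A}-o(\abs{A}),
\end{equation*}
where the error term depends only on $\lambda_1,\dotsc,\lambda_k$ and $\abs{A}$.
\end{theorem}

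Bukh's proof combines repeated use of Freiman's theorem, a density increment and
induction on~$k$. Later work removed Freiman's theorem and reduced the error term to a
constant. This was done by Cilleruelo, Hamidoune and Serra \cite{chs} for $A+q\cdot A$
with $q$ prime, by Balog and Shakan \cite{balogshakan} for two dilates, and by
Shakan \cite{shakan} in general. Shakan's is the simplest earlier proof of
theorem~\ref{mainthm} that we know. It is an induction on $k$, based on an inequality of
Gyarmati, Matolcsi and Ruzsa \cite{gmr}. Inside it, a second induction raises the
coefficient of $\abs{A}$ in small steps, each of which splits into four cases
according to the distribution of $A$ to several moduli. More recently,
Conlon and Lim \cite{conlonlim} extended the theorem to algebraic dilates, and
Yan \cite{yan} to linear transformations. Both return to Freiman's theorem.

The proof in this paper is a direct count. It does not apply the theorem, or a weaker
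version of it, to subsets of $A$ or to fewer dilates, and it treats all
coefficients alike, whatever their signs, their sum, or the factors that some of them
share. It gives the following explicit bound.
\begin{theorem}\label{explicitthm}
Let $\lambda_1,\dotsc,\lambda_k$ be non-zero integers with
$\gcd(\lambda_1,\dotsc,\lambda_k)=1$. Let $L$ be the sum and $m$ the least common
multiple of $\abs{\lambda_1},\dotsc,\abs{\lambda_k}$. If $t$ is a positive integer and
$A\subset\Z$ is a finite set with $\abs{A}>m^t$, then
\begin{equation*}
\abs{\lambda_1\cdot A+\dotsb+\lambda_k\cdot A}\geq
\Bigl(L-\frac{mL^6}{t}\Bigr)\abs{A}-km^t.
\end{equation*}
\end{theorem}
To deduce theorem~\ref{mainthm}, delete the zero coefficients and, for $\abs{A}\geq 4m^2$,
take $t=\lfloor\frac12\log_{2m}\abs{A}\rfloor$. Then $m^t\leq\abs{A}^{1/2}$, so the error term is
$O(\abs{A}/\log\abs{A})$. Thus we obtain Bukh's theorem in full, though not Shakan's
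constant error term.

The idea of looking for residue classes of $A$ that, after rescaling, meet every
residue class to a given modulus comes from \cite{chs,balogshakan,shakan}.
In outline the closest argument is that of Yan \cite[Section~4]{yan}, who also combines
a count in each residue class with an inequality in finite groups. There
the set is first made dense by Freiman's theorem, and one works with limits of its
densities in residue classes. The main new step here is lemma~\ref{moduluslemma}, which
finds a suitable modulus using nothing but a bound on the size of $A+A+A-A-A$.

There are two sections. The first fixes the notation and recalls two standard
inequalities, together with their short proofs. The second proves theorem~\ref{explicitthm}.

\section{Notation and tools}
For $\blambda=(\lambda_1,\dotsc,\lambda_k)$ and a subset $X$ of an abelian group, put
$S_{\blambda}(X)=\lambda_1\cdot X+\dotsb+\lambda_k\cdot X$. The sum of $h$ copies of
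$A$ is denoted by $h*A$.
\begin{lemma}\label{sumlemma}
Finite non-empty sets $B_1,\dotsc,B_k\subset\Z$ satisfy
\begin{equation*}
\abs{B_1+\dotsb+B_k}\geq\abs{B_1}+\dotsb+\abs{B_k}-(k-1).
\end{equation*}
\end{lemma}
\begin{proof}
Start with the sum of the least elements, and keep replacing one summand by the next
element of its set. The sum increases $\sum_i(\abs{B_i}-1)$ times.
\end{proof}
\begin{lemma}[Pl\"unnecke--Ruzsa inequality \cite{ruzsa}]\label{plunnecke}
If finite non-empty sets $A,B\subset\Z$ satisfy $\abs{B+A}\leq K\abs{B}$, then
$\abs{3*A-2*A}\leq K^5\abs{B}$.
\end{lemma}
\begin{proof}[Proof, following Petridis \cite{petridis}]
Choose a non-empty $X\subset B$ that minimizes $\kappa=\abs{X+A}/\abs{X}$, so that
$\kappa\leq K$. We claim that $\abs{X+A+C}\leq\kappa\abs{X+C}$ for every finite $C\subset\Z$.
This holds for $C=\emptyset$. When a new element $c$ is added to $C$, the set
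$X+C$ gains exactly $\abs{X}-\abs{Y}$ elements, where $Y=\{x\in X : x+c\in X+C\}$.
The set $X+A+C$ already contains $Y+A+c$, so it gains at most
$\abs{X+A}-\abs{Y+A}\leq\kappa(\abs{X}-\abs{Y})$ elements. This proves the claim, and
iterating it gives $\abs{X+h*A}\leq K^h\abs{X}$.

For each $z\in 3*A-2*A$ fix $u_z\in 3*A$ and $v_z\in 2*A$ with $z=u_z-v_z$.
The map $(x,z)\mapsto(x+u_z,x+v_z)$ is injective, and hence
$\abs{X}\abs{3*A-2*A}\leq\abs{X+3*A}\abs{X+2*A}\leq K^5\abs{X}^2$.
\end{proof}
\begin{definition}
Let $d$ and $m$ be positive integers. A \emph{$d$-class} of $A\subset\Z$ is a
non-empty set of the form $C=A\cap(r+d\Z)$. It is \emph{$m$-full} if $C+md\Z=C+d\Z$,
that is, if it meets all $m$ residue classes modulo $md$ that make up $r+d\Z$.
\end{definition}

\section{The lower bound on sums of dilates}
If $A$ meets every residue class modulo $m$, then the theorem follows by applying
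lemma~\ref{sumlemma} in each residue class of the sumset. Even an extremal set need
not have this property. For example, $A=\{1,2,4,5,\dotsc,3n+1,3n+2\}$ nearly minimizes
$\abs{A+3\cdot A}$ (see \cite{bukh}), and it contains no multiple of~$3$. However,
for $n\geq 2$ both of its $3$-classes are $3$-full. We will show that, up to a small
proportion of the elements, something similar happens for every set with a small sum of dilates.

We begin with the count for full classes. For two dilates it appears in
\cite[Section~3]{balogshakan}. Averaging handles any number of dilates at once.
\begin{lemma}\label{fulllemma}
Let $\lambda_1,\dotsc,\lambda_k$ and $m$ be as in theorem~\ref{explicitthm}.
If $C_1,\dotsc,C_k$ are $m$-full $d$-classes of a finite set, not necessarily distinct, then
\begin{equation*}
\abs{\lambda_1\cdot C_1+\dotsb+\lambda_k\cdot C_k}\geq
\abs{\lambda_1}\abs{C_1}+\dotsb+\abs{\lambda_k}\abs{C_k}-(k-1)m.
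\end{equation*}
\end{lemma}
\begin{proof}
After translating each $C_i$ into $d\Z$ and dividing by $d$, we may assume that each
$C_i$ meets every residue class modulo~$m$. Let
$S=\lambda_1\cdot C_1+\dotsb+\lambda_k\cdot C_k$. Choose $x_1,\dotsc,x_k\in\Z/m\Z$
uniformly and independently, and consider the non-empty sets
\begin{equation*}
B_i=\{b\in\lambda_i\cdot C_i : b\equiv\lambda_ix_i\pmod m\}.
\end{equation*}
The residue $\lambda_ix_i$ is uniformly distributed over the $m/\abs{\lambda_i}$
multiples of $\lambda_i$ in $\Z/m\Z$, so the expected size of $B_i$ is
$\abs{\lambda_i}\abs{C_i}/m$. The set $B_1+\dotsb+B_k$ consists of elements of $S$
with residue $\lambda_1x_1+\dotsb+\lambda_kx_k$. By coprimality this residue is uniformly
distributed over $\Z/m\Z$, so the expected size of $B_1+\dotsb+B_k$ is at most
$\abs{S}/m$. Now take expectations in lemma~\ref{sumlemma} and multiply by~$m$.
\end{proof}

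To add up these bounds we need sums that lie in different residue classes modulo~$d$.
The next lemma provides enough of them. It is essentially the one-dimensional case of
\cite[Lemma~2.2]{yan}, which is proved there by a Brascamp--Lieb inequality. We use
instead Bukh's observation that different residue classes have disjoint sums of dilates
when the modulus is coprime with $\lambda_1+\dotsb+\lambda_k$.
\begin{lemma}\label{cycliclemma}
If $G$ is a finite cyclic group and $\gcd(\lambda_1,\dotsc,\lambda_k,\abs{G})=1$, then
$\abs{S_{\blambda}(X)}\geq\abs{X}$ for every non-empty $X\subset G$.
\end{lemma}
\begin{proof}
Use induction on $k+\abs{G}$. If $k=1$, multiplication by $\lambda_1$ permutes~$G$.
If $k\geq 2$ and $\gcd(\lambda_1,\dotsc,\lambda_{k-1},\abs{G})=1$, drop the last dilate,
which cannot enlarge the sumset, and apply the induction hypothesis.

Otherwise some prime $p$ divides $\abs{G}$ and $\lambda_1,\dotsc,\lambda_{k-1}$. It does not
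divide $\lambda_k$, and so it does not divide $\sigma=\lambda_1+\dotsb+\lambda_k$.
Partition $X$ according to the cosets of the subgroup $H$ of index~$p$.
Each part $X'\subset r+H$ is a translate of a subset of $H$, so
$\abs{S_{\blambda}(X')}\geq\abs{X'}$ by induction. Since
$S_{\blambda}(X')\subset\sigma r+H$, different parts have disjoint sums of dilates.
\end{proof}

It remains to find the modulus. A $d$-class that is not full misses a residue class
modulo $md$, and we will place many elements of $3*A-2*A$ in such a gap. The gaps
belonging to successive moduli are disjoint, so for one of the moduli they contain
few elements of $3*A-2*A$. A gap is reached by adding a difference of two
elements of $A$, much as in \cite[Lemma~3.1]{balogshakan}.
\begin{lemma}\label{moduluslemma}
Let $m$ and $t$ be positive integers, and let $A\subset\Z$ be a finite set with
$\abs{A}>m^t$. Then there is a positive integer $d$ such that the number of
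$d$-classes of $A$ is at most $m^{t-1}$, and those that are not $m$-full contain at most
$m\abs{3*A-2*A}/t$ elements in total.
\end{lemma}
\begin{proof}
Write $T=3*A-2*A$ and $D_q=(A-A)\cap q\Z$. Define
\begin{equation*}
d_1=\gcd(A-A),\qquad d_{j+1}=\gcd(D_{md_j})\quad\text{for }1\leq j<t.
\end{equation*}
Then $d_j$ is a positive integer and $A$ meets at most $m^{j-1}$ residue classes
modulo~$d_j$. Indeed, this is clear for $j=1$. If it holds for some $j<t$, then $A$ meets
at most $m^j<\abs{A}$ residue classes modulo $md_j$, so $D_{md_j}\neq\{0\}$. Moreover,
elements of $A$ that are congruent modulo $md_j$ remain congruent modulo~$d_{j+1}$.

Since $md_j$ divides $d_{j+1}$, we have a chain
\begin{equation*}
A+d_1\Z\supset A+md_1\Z\supset A+d_2\Z\supset A+md_2\Z\supset\dotsb\supset A+md_t\Z.
\end{equation*}
Hence there is a $d\in\{d_1,\dotsc,d_t\}$ for which the set
$E=(A+d\Z)\setminus(A+md\Z)$ satisfies $\abs{T\cap E}\leq\abs{T}/t$.
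As $d$ is the greatest common divisor of a subset of $A-A$, the symmetric set $D_d$
generates the group~$d\Z$.

Let $C$ be a $d$-class that is not $m$-full. Then $C+md\Z$ is not closed under adding
elements of $d\Z$, and so it is not closed under adding elements of~$D_d$. Thus some
$y\in C+D_d$ lies outside $C+md\Z$. The only elements of $A$ congruent to $y$ modulo
$d$ are those of $C$, so $y+md\Z\subset E$. Also $y+D_{md}\subset A+(A-A)+(A-A)=T$. Therefore
\begin{equation*}
y+D_{md}\subset T\cap E\cap(C+d\Z).
\end{equation*}
At least $\abs{C}/m$ elements of $C$ are congruent to one another modulo $md$, and
subtracting one of them from each shows that $\abs{D_{md}}\geq\abs{C}/m$. Hence
$\abs{C}\leq m\abs{T\cap E\cap(C+d\Z)}$. The sets $C+d\Z$ are disjoint for different $C$,
so the classes that are not $m$-full contain at most $m\abs{T\cap E}\leq m\abs{T}/t$ elements.
\end{proof}

We combine the three lemmas by sorting the full classes by size, as in the level-set
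proof of the one-dimensional Pr\'ekopa--Leindler inequality.
\begin{proof}[Proof of theorem~\ref{explicitthm}]
We may assume that $\abs{S_{\blambda}(A)}<L\abs{A}$. This forces $k\geq 2$ and
$\abs{\lambda_2\cdot A+\lambda_1\cdot A}\leq L\abs{\lambda_2\cdot A}$.
Applying lemma~\ref{plunnecke} to $\lambda_1\cdot A$ and $\lambda_2\cdot A$, and undoing the
dilation by $\lambda_1$, we get $\abs{3*A-2*A}\leq L^5\abs{A}$.
Take $d$ from lemma~\ref{moduluslemma}, and list the $m$-full $d$-classes of $A$ as
$C_1,\dotsc,C_n$ with $\abs{C_1}\geq\dotsb\geq\abs{C_n}$. Then
\begin{equation}\label{mostarefull}
n\leq m^{t-1}\qquad\text{and}\qquad
\sum_{j=1}^n\abs{C_j}\geq\Bigl(1-\frac{mL^5}{t}\Bigr)\abs{A}.
\end{equation}

Let $r_j\in\Z/d\Z$ be the residue of~$C_j$. By lemma~\ref{cycliclemma} the set
$S_{\blambda}(\{r_1,\dotsc,r_j\})$ has at least $j$ elements. So we can choose, one after
another, distinct residues $s_1,\dotsc,s_n$ with $s_j\in S_{\blambda}(\{r_1,\dotsc,r_j\})$.
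Write $s_j=\lambda_1r_{j_1}+\dotsb+\lambda_kr_{j_k}$ with $j_1,\dotsc,j_k\leq j$.
By lemma~\ref{fulllemma} the number of elements of $S_{\blambda}(A)$ with residue $s_j$ is at least
\begin{equation*}
\abs{\lambda_1\cdot C_{j_1}+\dotsb+\lambda_k\cdot C_{j_k}}\geq L\abs{C_j}-km.
\end{equation*}
Summing over $j$ and using \eqref{mostarefull}, we conclude that
\begin{equation*}
\abs{S_{\blambda}(A)}\geq L\sum_{j=1}^n\abs{C_j}-kmn
\geq\Bigl(L-\frac{mL^6}{t}\Bigr)\abs{A}-km^t.\qedhere
\end{equation*}
\end{proof}

For fixed $t$, the only loss that grows with $\abs{A}$ comes from discarding the classes
that are not full. The same count would therefore give Shakan's constant error term if the
following question had a positive answer.
\begin{question}
Let $\lambda_1,\dotsc,\lambda_k$, $L$ and $m$ be as in theorem~\ref{explicitthm}. Is there an
$N=N(\blambda)$ such that every finite $A\subset\Z$ with $\abs{A}>N$ and
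$\abs{S_{\blambda}(A)}<L\abs{A}$ is, for some $d$, the union of at most $N$ of its $d$-classes,
all of them $m$-full?
\end{question}

\end{document}
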